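\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lb}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\f}{\frac}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Floquet Exponents Determine a General Growth-Fragmentation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the growth-fragmentation equation when the intensity of fragmentation is switched periodically between two values, which may be arbitrarily close. We prove that the resulting exponential growth rates determine the growth speed, the fragmentation rate and the fragmentation kernel together, up to a change of the size variable. No size is measured, and the kernel may be singular and need not be self-similar. The only possible obstruction is a closed subsystem of observables. For rates which behave like $x^\nu$ and $x^\gamma$ at infinity, with $\nu<1$, such a subsystem can exist only if $\gamma=0$ or $\gamma=1-\nu=1/n$ with $n$ an integer, and all these exceptions occur. We also construct one switching signal under which a single record of the total mass, from an unknown initial state, identifies the model.
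\end{abstract}

\noindent{\bf AMS Class. No.} 35R30, 35Q92, 45C05, 45K05, 92D25, 93B30

\section{Introduction}

In a population of amyloid fibrils or of dividing cells, each individual becomes larger and from time to time breaks in two (see \cite{GPW,MD,BP}). The laws of these two mechanisms are hard to observe. What a laboratory records routinely is a bulk quantity, such as the polymerized mass or the number of cells, and what it controls is the environment. In the cyclic amplification of prions \cite{SPS}, for instance, ultrasound is turned on and off in order to enhance breakage.

Such an experiment is described by the equation
\begin{equation}\label{eq:evol}
\left\{\begin{array}{l}
\displaystyle \p_t u(t,x)+\p_x\big(\tau(x)u(t,x)\big)=a(t)\Big[2\int_x^\infty\beta(y)\kappa(x,y)u(t,y)\,dy-\beta(x)u(t,x)\Big],\qquad x>0,\\[3mm]
\tau u(t,0)=0,\qquad u(0,\cdot)=u_0 .
\end{array}\right.
\end{equation}
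Here $u(t,\cdot)$ is the distribution of sizes, $\tau$ is the growth speed, $\beta$ is the fragmentation rate, and $\kappa(\cdot,y)$ is the law of a fragment of an individual of size $y$. We call $(\tau,\beta,\kappa)$ the \emph{model}. The \emph{protocol} $a(t)\geq0$ is chosen by the experimenter.

For a constant $a>0$, the long time behaviour is governed by the eigenproblem
\begin{equation}\label{eq:eigen}
\left\{\begin{array}{l}
\displaystyle (\tau\U)'(x)+(\lb+a\beta(x))\U(x)=2a\int_x^\infty\beta(y)\kappa(x,y)\U(y)\,dy,\qquad \tau\U(0)=0,\qquad\int\U=1,\\[3mm]
\displaystyle \tau\phi'+aF\phi=\lb\phi,\qquad\int\phi\,\U=1,\qquad \U\ge0,\quad\phi\geq0,
\end{array}\right.
\end{equation}
where
\[
F\psi:=\beta\,(2K\psi-\psi),\qquad K\psi(y):=\int\psi(x)\,\kappa(dx,y).
\]
Doumic and Gabriel \cite{DG} solved it for general coefficients. For a periodic protocol, the role of $\lb$ is played by the \emph{Floquet exponent}
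\begin{equation}\label{eq:Floquet}
\Lambda(a):=\sup_{u_0}\ \limsup_{t\to\infty}\ \f1t\log\int u(t,dx),
\end{equation}
where $u_0$ ranges over the nonzero, nonnegative, compactly supported measures. It equals the Floquet eigenvalue whenever solutions behave like an exponential times a periodic profile.

\medskip

The article \cite{DG} closes with three problems: the dependence of $\lb$ on the parameters, the Floquet eigenvalue and its relation to $\lb$, and the recovery of the coefficients from observations. They have been pursued separately. For the first one see \cite{CDG}. For the second one, existence results are given in \cite{EA}, and comparisons with $\lb$ in particular models in \cite{CGL,Ga}.

The third problem has the largest literature. When $\tau$ and $\kappa$ are known, $\beta$ can be recovered from $\lb$ and the profile $\U$. This was shown for equal mitosis in \cite{PZ,DPZ}, and for other kernels in \cite{DT,BDE,AZ}. The kernel is more difficult to reach. For pure fragmentation with a power law rate, a self-similar kernel is determined by the asymptotic profile \cite{DET1} or by the size distribution at short times \cite{DET2}; see \cite{HPRT} for a statistical result with growth and a constant division rate. All these results take sizes as their data, and all assume that part of the model is known. Bulk measurements have been used to fit finitely many parameters \cite{BDK}, or to recover an initial state when the rates are given (see the survey \cite{Do}). We know of no result in which they determine the functions $\tau$, $\beta$ and $\kappa$.

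\medskip

Our purpose is to show that the second problem answers the third: the Floquet exponents alone determine the whole model. Two definitions are needed for a precise statement.

The first one accounts for the fact that a growth rate cannot tell how sizes are labelled. Let $b\geq0$ be the size at which fragmentation starts, and let $m$ be the infimum of the sizes of fragments. Two models $(\tau,\beta,\kappa)$ and $(\wt\tau,\wt\beta,\wt\kappa)$ are \emph{conjugate} if there is an increasing homeomorphism $h:[m,\infty)\to[\wt m,\infty)$, of class $C^1$ on $(m,\infty)$, such that $h(b)=\wt b$ and
\begin{equation}\label{eq:conj}
\wt\tau\circ h=h'\tau,\qquad \wt\beta\circ h=\beta,\qquad \wt\kappa(\cdot,h(y))=h_\#\kappa(\cdot,y)\quad\text{for }y>b.
\end{equation}
Here $h_\#$ denotes the image of a measure. The case $h(x)=Cx$ is a change of unit.

The second definition concerns closed subsystems. When $\tau$ is constant and $\beta$ is linear, the number and the mass solve two differential equations in which $\kappa$ does not appear \cite{GPW}, so the kernel is invisible. To describe this phenomenon in general, let $\Cc$ be the space of continuous functions on $[0,\infty)$, with the topology of locally uniform convergence. Let $T_t\psi$ be the composition of $\psi$ with the flow of $\dot x=\tau(x)$ at time $t\geq0$. A closed subspace of $\Cc$ is \emph{stable} if it is invariant under $F$ and under all $T_t$. The model is \emph{lumpable} if some stable subspace other than $\Cc$ contains a positive function of polynomial growth. Stable subspaces of finite dimension are the reductions to ordinary differential equations studied in \cite{DGM}. We allow infinite dimension too.

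\begin{theorem}[Rigidity]\label{th:rigid}
Consider two models which satisfy assumptions \eqref{as:kappa}--\eqref{as:aper}, the first of which is not lumpable. Fix $0\leq a_0<a_1$. Then
\[
\Lambda(a)=\wt\Lambda(a)\quad\text{for every periodic, piecewise constant protocol $a$ with values in }\{a_0,a_1\}
\]
if and only if the two models are conjugate. The conjugacy is a change of unit in each of the following cases:
\begin{itemize}
\item[(i)] $b=0$ and $\kappa(x,y)=\f1y\kappa_0(\f xy)$, where $\kappa_0$ is not carried by a geometric sequence $\{r^n:n\geq1\}$;
\item[(ii)] both kernels are symmetric under $x\mapsto y-x$, and $\Supp\kappa(\cdot,y)=[0,y]$ for all $y>b$.
\end{itemize}
\end{theorem}

The next result shows that lumpability can usually be excluded by looking at the rates at infinity, whatever the kernel. It also shows that the hypothesis cannot be removed.

\begin{theorem}[Lumpable models]\label{th:lump}
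Assume \eqref{as:kappa}--\eqref{as:aper}, and that $\tau(x)\sim\tau_\infty x^\nu$ as $x\to\infty$ with $\tau_\infty>0$ and $\nu<1$. Suppose that the model is lumpable.
\begin{itemize}
\item[(i)] There is $C>0$ such that, as $x\to\infty$,
\[
\text{either}\quad\int_0^x\f\beta\tau\sim Cx^{1-\nu},\qquad\text{or}\quad \nu=1-\f1n\ \text{ with an integer }n\geq1\ \text{ and }\ \int_0^x\f\beta\tau\sim Cx^{2/n}.
\]
In particular, if $\beta(x)$ lies between two positive multiples of $x^\gamma$ for large $x$, then $\gamma=0$ or $\gamma=1-\nu=1/n$.
\item[(ii)] If $\kappa$ has a positive continuous density on $\{0<x<y\}$, then there is a kernel $\wt\kappa$ such that $(\tau,\beta,\wt\kappa)$ satisfies the assumptions, has the same Floquet exponent for every piecewise constant periodic protocol, and is not conjugate to $(\tau,\beta,\kappa)$.
\end{itemize}
\end{theorem}

Thus, for $\tau\equiv1$ and $\beta(x)=x^\gamma$ with $\gamma>0$, the growth rates say nothing about the kernel if $\gamma=1$, and determine the model up to conjugacy for every other $\gamma$. Finally, the family of periodic experiments can be replaced by a single one.

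\begin{theorem}[One record of the mass]\label{th:record}
Fix $0\leq a_0<a_1$. There is an explicit piecewise constant protocol $a_*:[0,\infty)\to\{a_0,a_1\}$ with the following property. Take any two models as in Theorem \ref{th:rigid}. Let $u$ and $\wt u$ solve the corresponding equations \eqref{eq:evol} with $a=a_*$, from any two nonzero, nonnegative, compactly supported initial measures. If
\[
\int x\,u(t,dx)=\int x\,\wt u(t,dx)\qquad\text{for all large }t,
\]
then the models are conjugate. If $b=0$, they differ only by a change of unit.
\end{theorem}

Theorem \ref{th:rigid} is of the same kind as marked length spectrum rigidity in geometry \cite{Ot}, and the beginning of its proof adapts known ideas. Matrix coefficients are read from the spectral radii of long products, as is done for proximal matrices (see \cite{BCLS}). The class of inputs is then enlarged by fast switching and analyticity. Such arguments, like the notion of a universal input, come from control theory \cite{Su,SWM}. In finite dimension, realization theory \cite{DIR} would now give a linear isomorphism between the two systems. Here it would give at best an unbounded intertwining operator, which says nothing by itself about the coefficients. The main point is to show that this operator is a change of variable. We use a long phase of pure fragmentation to create a compactly supported state. We then prove that the two models are related by a convolution, and that binary division forces this convolution to be a translation.

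\medskip

Section \ref{se:coef} contains the assumptions and some examples. Theorem \ref{th:rigid} is proved in Section \ref{se:proof}, and Theorems \ref{th:lump} and \ref{th:record} in Section \ref{se:other}. Section \ref{se:concl} lists what remains open. Two technical lemmas on the direct problem are proved in the Appendix.

\section{Coefficients}\label{se:coef}

\subsection{Assumptions}

For $y>0$, $\kappa(\cdot,y)$ is a probability measure on the open interval $(0,y)$. It depends continuously on $y$ for the narrow topology, and
\begin{equation}\label{as:kappa}
\int x\,\kappa(dx,y)=\f y2,\qquad \int x^2\,\kappa(dx,y)\leq c\,y^2\quad\text{with a constant }c<\f12 .
\end{equation}
With the convention $K\psi(0)=\psi(0)$, the operator $K$ is continuous on $\Cc$.

The rates $\tau$ and $\beta$ are continuous and nonnegative on $[0,\infty)$. For some $C>0$,
\begin{gather}
0<\tau(x)\leq C(1+x)\quad\text{for }x>0,\qquad \int_0^1\f{dx}{\tau(x)}<\infty,\label{as:tau}\\
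\tau(x)\geq x^{-C}\quad\text{and}\quad x^{-C}\leq\beta(x)\leq x^C\quad\text{for large }x.\label{as:poly}
\end{gather}
In particular $\tau$ may vanish at the origin. As in \cite{DG}, fragmentation starts at some size $b\geq0$ and dominates growth at infinity:
\begin{equation}\label{as:beta}
\beta=0\ \text{ on }[0,b),\qquad\beta>0\ \text{ on }(b,\infty),\qquad\lim_{x\to\infty}\f{x\beta(x)}{\tau(x)}=+\infty .
\end{equation}
We set $m:=\inf\bigcup_{y>b}\Supp\kappa(\cdot,y)$. By \eqref{as:kappa} we have $m\leq b/2$. We also set
\[
\Theta(x):=\int_0^x\f{dy}{\tau(y)},\qquad X:=\Theta^{-1}:[0,\infty)\to[0,\infty),
\]
so that the growth flow is $x\mapsto X(\Theta(x)+t)$. The last assumption is the usual aperiodicity condition:
\begin{equation}\label{as:aper}
\big\{\Theta(y)-\Theta(x):\ y>b,\ x\in\Supp\kappa(\cdot,y)\big\}\ \text{ generates a dense subgroup of }\R .
\end{equation}

\begin{remark}
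Assumption \eqref{as:aper} is automatic if $b=0$, because the set then contains arbitrarily small positive numbers. It holds if $\kappa(\cdot,y)$ is not purely atomic for some $y>b$. It also holds if $\kappa$ is self-similar and $\tau(x)/x\to0$ at infinity, since $y\mapsto\Theta(y)-\Theta(zy)$ is then continuous and unbounded for $0<z<1$.
\end{remark}

\begin{remark}
One may act on the growth speed instead, through the concentration of monomers or of nutrient. If $\tau$ is multiplied by a function $v(t)$ taking two positive values, the time change $ds=v(t)\,dt$ leads back to \eqref{eq:evol} with $a=1/v$.
\end{remark}

For each constant $a>0$, the triple $(\tau,a\beta,\kappa)$ satisfies the hypotheses of \cite{DG}, where the exponent in the condition against shattering is taken equal to zero. We use the following part of their results.

\begin{theoremA}[{\cite[Theorem 1 and Lemma 1]{DG}}]
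For every $a>0$, problem \eqref{eq:eigen} has a solution with $\lb>0$. The equation for $\U$ holds against test functions in $C_c^\infty([0,\infty))$, all the moments of $\U$ are finite, $\tau\U$ is bounded, and $\U>0$ on $(m,\infty)$. The function $\phi$ is positive on $[0,\infty)$, has polynomial growth, and satisfies its equation almost everywhere, with $\tau\phi'\in L^\infty_{loc}([0,\infty))$.
\end{theoremA}

\subsection{Examples}

\noindent{\bf Power laws.} Let $\tau(x)=\tau_0x^\nu$ and $\beta(x)=\beta_0x^\gamma$, with $0\leq\nu<1$ and $\gamma>0$, and let the kernel be self-similar. A dilation of sizes (see \cite{CDG}) gives, for constant protocols,
\[
\lb(a)=\lb(1)\,a^{\f{1-\nu}{1+\gamma-\nu}} .
\]
So all the constant protocols together reveal only two numbers. Suppose now that $\kappa_0$ is not carried by a geometric sequence, and that we do not have $\gamma=1-\nu=1/n$. By Theorems \ref{th:rigid} and \ref{th:lump}, periodic protocols single out this model, up to the unit of size, among all the models which satisfy our assumptions.

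\medskip

\noindent{\bf Equal mitosis.} Let $\kappa(\cdot,y)=\delta_{y/2}$, $b=0$ and $\tau(0)=0$. For small $\e$, the map $h(x)=x(1+\e\sin(2\pi\log_2x))$ is increasing and satisfies $h(2x)=2h(x)$. Then \eqref{eq:conj} defines another model with equal mitosis. Nonlinear conjugacies therefore do occur.

\medskip

We turn to lumpable models. The first two cases show that every exceptional pair of exponents in Theorem \ref{th:lump} is attained.

\medskip

\noindent{\bf First case: $\beta\equiv\beta_0$.} The constants form a stable subspace. The exponent $\Lambda(a)$ is $\beta_0$ times the mean of $a$, whatever $\tau$ and $\kappa$.

\medskip

\noindent{\bf Second case: $\tau(x)=\tau_0x^{1-1/n}$ and $\beta(x)=\beta_0x^{1/n}$,} with a self-similar kernel. The flow translates $x^{1/n}$, and
\[
Fx^{j/n}=\beta_0\Big(2\int z^{j/n}\kappa_0(dz)-1\Big)x^{(j+1)/n}
\]
vanishes for $j=n$. Hence $1,x^{1/n},\dots,x$ span a stable subspace, and $\Lambda$ depends on $\kappa_0$ only through $n-1$ moments. The model of \cite{GPW} corresponds to $n=1$.

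\medskip

\noindent{\bf Third case: $\tau\equiv1$ and $\beta(x)=x$ for $x\geq L$,} with the uniform kernel. The continuous functions which are affine on $[L,\infty)$ form a stable subspace of infinite dimension.

\section{Proof of the main theorem}\label{se:proof}

After two preliminary lemmas, we show in Section \ref{ss:response} that the Floquet exponents determine the response of the state $\U$ to any finite switching sequence. In Section \ref{ss:extension} we extend this information to sequences which contain phases of pure growth and of pure fragmentation. Section \ref{ss:reset} replaces $\U$ by a compactly supported state. This leads to the convolution identity of Section \ref{ss:conv}, from which the coefficients are identified in Section \ref{ss:ident}. The last subsection treats the converse and the form of $h$.

\subsection{Two preliminary lemmas}

From now on we use the variable $\theta=\Theta(x)\in[0,\infty)$, and we keep the names $\tau,\beta,\kappa,K,F,\phi$ for the transported objects. We regard $\U$ as a probability measure and we write $\theta_b:=\Theta(b)$. In this variable
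\[
T_t\psi(\theta)=\psi(\theta+t)
\]
is the same for all models, while the size is the $C^1$ function $X(\theta)$. We put $V_k:=1+X^k$ for $k\geq2$. \emph{Polynomial growth} means $|\psi|\leq CV_k$ for some $C$ and $k$. The letter $C$ denotes positive constants which may change from line to line.

A \emph{word} $w$ of length $|w|=T$ is a pair $(v,a)$ of nonnegative piecewise constant functions on $(0,T)$, which multiply $\tau$ and $\beta$ respectively. We write $ww'$ for $w$ followed by $w'$. With $\ell(s,t):=\int_s^tv$, the propagator of $w$ is
\begin{equation}\label{eq:Dyson}
S_w\psi:=\sum_{j\geq0}\ \int_{0<t_1<\dots<t_j<T}a(t_1)\cdots a(t_j)\ T_{\ell(0,t_1)}F\,T_{\ell(t_1,t_2)}F\cdots F\,T_{\ell(t_j,T)}\psi\ dt_1\cdots dt_j .
\end{equation}
The solution of \eqref{eq:evol} is understood by duality: $\la u(T),\psi\ra=\la u_0,S_w\psi\ra$ with $w=(1,a)$. We denote by ${\sf g}_t$ the word $(1,0)$ of length $t$, and by ${\sf f}_s$ the word $(0,1)$ of length $s$. Their propagators are $T_t$ and $e^{sF}$. Formula \eqref{eq:Dyson} will also be used with complex-valued $a$. We fix $\varrho>1$ such that $2\varrho c<1$.

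\begin{lemma}[Propagators]\label{lm:prop}
The series \eqref{eq:Dyson} defines a continuous operator on $\Cc$, and $S_{ww'}=S_wS_{w'}$.
\begin{itemize}
\item[(i)] For $a\geq0$, $S_w$ is positive and preserves every stable subspace. The constant word $(v,a)$ of length $t$ has the same propagator as the word $(tv,ta)$ of length $1$.
\item[(ii)] For fixed $T$, $\psi$ and $\theta$, the number $S_w\psi(\theta)$ is sequentially continuous in $(v,a)$ for the weak-$*$ topology of $L^\infty(0,T)$. It is an entire function of $z$ when $a$ depends affinely on $z\in\mathbb C$.
\item[(iii)] If $|a|\leq\varrho\Re a$ and $|\psi|\leq V_k$, then $|S_w\psi|\leq\exp\big(C_k\int_0^T(v+|a|)\big)V_k$.
\item[(iv)] Let $S_t$ be the propagator of the constant word $(1,a)$ of length $t$, and let $A:=\p_\theta+aF$. If $\psi$ is $C^1$, then $S_t\psi(\theta)$ is $C^1$ in $(t,\theta)$, and $\p_tS_t\psi=S_tA\psi=AS_t\psi$.
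\end{itemize}
\end{lemma}

\begin{lemma}[Relaxation]\label{lm:relax}
Fix a constant $a>0$ and set $R_t:=e^{-\lb t}S_t$. Let $k\geq2$ be such that $\phi\leq CV_k$. Then $R_t\phi=\phi$ and
\begin{equation}\label{eq:Lyap}
R_tV_k\leq e^{-\lb t}V_k+C_k\phi .
\end{equation}
Moreover, for every $\psi\in\Cc$ with $|\psi|\leq CV_k$, we have $\la\U,R_t\psi\ra=\la\U,\psi\ra$ and
\begin{equation}\label{eq:relax}
\sup_{\theta\geq0}\f{|R_t\psi-\la\U,\psi\ra\phi|}{V_{k+1}}\ \underset{t\to\infty}{\longrightarrow}\ 0 .
\end{equation}
\end{lemma}

Both lemmas are proved in the Appendix. The convergence \eqref{eq:relax} is only claimed for each fixed $\psi$. We shall not need a spectral gap, and this is why singular kernels cause no difficulty.

In the rest of this section, $(\lb,\U,\phi)$ and $R_t$ refer to the constant protocol $a_1$. Objects attached to the second model carry a tilde. We define the \emph{response} to a word $w$ by
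\[
\Phi(w):=\la\U,S_w\phi\ra\in(0,\infty).
\]
A \emph{switching word} is a word such that $v\equiv1$ and $a$ takes its values in $\{a_0,a_1\}$.

\subsection{From the Floquet exponents to the response}\label{ss:response}

\begin{lemma}\label{lm:response}
We have $\Lambda(a_1)=\lb$. Let $w$ be a switching word, and let $a^{t,w}$ be the periodic protocol whose period consists of the value $a_1$ during a time $t$, followed by $w$. Then
\begin{equation}\label{eq:response}
\Phi(w)=\lim_{t\to\infty}\exp\Big((t+|w|)\,\Lambda(a^{t,w})-\lb t\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:relax} with $\psi=1$. For the second one, set $P_t:=R_tS_w$. After $n$ periods the number of individuals is $e^{n\lb t}\la u_0,P_t^n1\ra$. This number is nondecreasing in time because $F1=\beta\geq0$. So the exponential in \eqref{eq:response} equals
\[
r_t:=\sup_{u_0}\limsup_{n\to\infty}\la u_0,P_t^n1\ra^{1/n}.
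\]
Take $k$ as in Lemma \ref{lm:relax}, and write $V:=V_{k+1}$ and $\Phi:=\Phi(w)$. We apply \eqref{eq:relax} to $S_w\phi$, and \eqref{eq:Lyap} together with $S_wV\leq CV$. This gives a constant $C_w$ and numbers $\e_t\to0$ such that
\[
|P_t\phi-\Phi\phi|\leq\e_tV,\qquad P_tV\leq\e_tV+C_w\phi .
\]
Fix $0<\delta<\Phi/C_w$. As soon as $(1+\delta)\e_t\leq\delta(\Phi-\delta C_w)$, we obtain
\[
P_t(\phi+\delta V)\leq(\Phi+\delta C_w)(\phi+\delta V),\qquad P_t(\phi-\delta V)\geq(\Phi-\delta C_w)(\phi-\delta V).
\]
Both inequalities can be iterated, since $P_t$ is positive. As $1\leq\delta^{-1}(\phi+\delta V)$, the first one gives $r_t\leq\Phi+\delta C_w$. The function $\phi-\delta V$ is bounded above by a constant $C_\delta>0$, so the second one gives
\[
C_\delta\la u_0,P_t^n1\ra\geq(\Phi-\delta C_w)^n\la u_0,\phi-\delta V\ra .
\]
For a fixed $u_0$ and small $\delta$, the last factor is positive. Hence $|r_t-\Phi|\leq\delta C_w$ for large $t$, and we let $\delta\to0$.
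\end{proof}

\begin{remark}
The proof shows that \eqref{eq:response} remains true if the supremum in \eqref{eq:Floquet} is replaced by one fixed initial datum, which need not be known. The number of individuals may also be replaced by the mass, since $X\leq V$ and $\phi-\delta V\leq C_\delta R_1X$ for a suitable $C_\delta$.
\end{remark}

Two models with the same Floquet exponents therefore satisfy
\begin{equation}\label{eq:same}
\Phi(w)=\wt\Phi(w)\qquad\text{for every switching word }w.
\end{equation}
In Sections \ref{ss:extension}--\ref{ss:ident} we prove that \eqref{eq:same} implies conjugacy when the first model is not lumpable.

\subsection{From two intensities to all words}\label{ss:extension}

\begin{lemma}\label{lm:extension}
Let $\psi,\wt\psi\in\Cc$ have polynomial growth for the first and the second model respectively. If $D(w):=\la\U,S_w\psi\ra-\la\wt\U,\wt S_w\wt\psi\ra$ vanishes for all switching words, then it vanishes for all words.
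\end{lemma}

\begin{proof}
By Lemma \ref{lm:prop}\,(ii)--(iii) and dominated convergence, $D$ is sequentially weak-$*$ continuous on the words of a given length. A piecewise constant function with values in $[a_0,a_1]$ is a weak-$*$ limit of piecewise constant functions with values in $\{a_0,a_1\}$. Hence $D(1,a)=0$ whenever $a_0\leq a\leq a_1$.

Let now $a$ be any positive piecewise constant function, and set $a_z:=(1-z)\f{a_0+a_1}2+za$. For $z\in[0,1]$, $a_z$ is bounded below by a positive constant. So $|a_z|\leq\varrho\Re a_z$ for $z$ in a connected complex neighbourhood of $[0,1]$. By Lemma \ref{lm:prop}\,(ii)--(iii), $z\mapsto D(1,a_z)$ is holomorphic there. It vanishes for small real $z$, hence also at $z=1$.

By the change of time in Lemma \ref{lm:prop}\,(i), we get $D(v,a)=0$ whenever $v$ and $a$ are both positive. A general word is the limit of the words $(v+\e,a+\e)$.
\end{proof}

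Consequently $\Phi=\wt\Phi$ on all words.

\subsection{A compactly supported state}\label{ss:reset}

\begin{lemma}\label{lm:reset}
There are probability measures $\mu$ and $\wt\mu$ on $[0,\infty)$, and a constant $C_0>0$, such that $\max\Supp\mu=\theta_b$, $\max\Supp\wt\mu=\wt\theta_b$, and
\begin{equation}\label{eq:reset}
\la\mu,S_w\phi\ra=C_0\la\wt\mu,\wt S_w\wt\phi\ra\qquad\text{for every word }w.
\end{equation}
Here $\wt\theta_b$ stands for $\wt\Theta(\wt b)$.
\end{lemma}

\begin{proof}
Let $u_s$ be the positive measure defined by $\la u_s,\psi\ra=\la\U,e^{sF}\psi\ra$. By Lemma \ref{lm:prop}\,(iii), we have $\f d{ds}\la u_s,\psi\ra=\la u_s,F\psi\ra$ for every $\psi\in\Cc$ of polynomial growth. In particular $N(s):=\la u_s,1\ra$ satisfies $N(0)=1$ and $N'=\la u_s,\beta\ra\geq0$. For $k\geq2$, assumption \eqref{as:kappa} gives $FX^k\leq-(1-2c)\beta X^k$. So the moments $\la u_s,X^k\ra$ are nonincreasing, and
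\begin{equation}\label{eq:dissip}
\int_0^\infty\la u_s,\beta X^2\ra\,ds<\infty .
\end{equation}
The same holds for the second model. We can thus choose $s_n\to\infty$ along which both $\la u_s,\beta X^2\ra$ and $\la\wt u_s,\wt\beta\wt X^2\ra$ tend to $0$. Each moment of the probability measures $u_{s_n}/N(s_n)$ and $\wt u_{s_n}/\wt N(s_n)$ is bounded. After extraction,
\begin{equation}\label{eq:mu}
\f{u_{s_n}}{N(s_n)}\to\mu,\qquad\f{\wt u_{s_n}}{\wt N(s_n)}\to\wt\mu
\end{equation}
against all continuous functions of polynomial growth. Since $\la\mu,\beta X^2\ra=0$, the probability measure $\mu$ is carried by $[0,\theta_b]$.

If $b=0$, this means that $\mu=\delta_0$. If $b>0$, then $\beta\leq b^{-2}\beta X^2$, so $N$ is bounded by \eqref{eq:dissip}. Let $\psi\geq0$ be continuous, nonzero and supported in $(\Theta(m),\theta_b)$. Then $F\psi=2\beta K\psi\geq0$, whence $\la u_s,\psi\ra\geq\la\U,\psi\ra>0$ and $\la\mu,\psi\ra>0$. As $m<b$, it follows that $\theta_b\in\Supp\mu$. The argument for $\wt\mu$ is the same.

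Finally, the equality $\Phi({\sf f}_{s_n}w)=\wt\Phi({\sf f}_{s_n}w)$ reads $\la u_{s_n},S_w\phi\ra=\la\wt u_{s_n},\wt S_w\wt\phi\ra$. For the empty word it gives
\begin{equation}\label{eq:C0}
\f{\wt N(s_n)}{N(s_n)}\to C_0:=\f{\la\mu,\phi\ra}{\la\wt\mu,\wt\phi\ra}\in(0,\infty).
\end{equation}
For a general word, we divide by $N(s_n)$ and obtain \eqref{eq:reset}.
\end{proof}

\begin{remark}
When $b=0$, the argument provides the reconstruction formula
\[
\f{S_w\phi(\theta)}{\phi(0)}=\lim_{n\to\infty}\f{\Phi({\sf f}_{s_n}{\sf g}_\theta w)}{\Phi({\sf f}_{s_n})}.
\]
Replacing $w$ by ${\sf f}_sw$ and differentiating at $s=0$, we find the action of $F$ on all the functions $S_w\phi$. This holds for lumpable models as well. When $b>0$, the state $\mu$ is spread out and is itself unknown. The next two subsections overcome this difficulty.
\end{remark}

\subsection{The convolution identity}\label{ss:conv}

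The dual of $\Cc$ is the space $\Cc'$ of compactly supported signed measures on $[0,\infty)$. It is a commutative algebra for the convolution, and the adjoint $F^*$ acts on it. We write $\mu_t:=\mu*\delta_t$ and $\wt\mu_t:=\wt\mu*\delta_t$.

\begin{lemma}\label{lm:conv}
If the first model is not lumpable, then
\begin{equation}\label{eq:conv}
(F^*\mu_t)*\wt\mu=\mu*(\wt F^*\wt\mu_t)\qquad\text{for all }t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Consider the vector space
\[
\M:=\big\{(\xi,\wt\xi)\in\Cc'\times\Cc':\ \la\xi,S_w\phi\ra=C_0\la\wt\xi,\wt S_w\wt\phi\ra\ \text{ for every word }w\big\}.
\]
It contains $(\mu,\wt\mu)$, and it has three further properties.
\begin{itemize}
\item[(a)] If $(\xi,\wt\xi)\in\M$ and $\rho\in\Cc'$, then $(\xi*\rho,\wt\xi*\rho)\in\M$. To see this, replace $w$ by ${\sf g}_tw$ and integrate against $\rho(dt)$.
\item[(b)] If $(\xi,\wt\xi)\in\M$, then $(F^*\xi,\wt F^*\wt\xi)\in\M$. To see this, replace $w$ by ${\sf f}_sw$ and differentiate at $s=0$.
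\item[(c)] If $(\xi,0)\in\M$, then $\xi=0$. Indeed $\xi$ annihilates the closed span of the functions $S_w\phi$. This space contains $\phi$, and it is invariant under $T_t$ and $e^{sF}$, hence under $F$. Since the model is not lumpable, it equals $\Cc$.
\end{itemize}
Let $(\xi,\wt\xi)\in\M$. We convolve this pair with $\wt\mu$, we convolve the pair $(\mu,\wt\mu)$ with $\wt\xi$, and we subtract. By (a),
\[
(\xi*\wt\mu-\mu*\wt\xi,\ 0)\in\M ,
\]
so $\xi*\wt\mu=\mu*\wt\xi$ by (c). By (a) and (b), this applies to $(\xi,\wt\xi)=(F^*\mu_t,\wt F^*\wt\mu_t)$.
\end{proof}

\subsection{Identification of the coefficients}\label{ss:ident}

Let $e_z(\theta):=e^{z\theta}$. We test \eqref{eq:conv} against $e_z$ and divide by $e^{zt}\la\mu,e_z\ra\la\wt\mu,e_z\ra$. This gives
\begin{equation}\label{eq:ratio}
\f{\la\mu_t,Fe_z\ra}{\la\mu_t,e_z\ra}=\f{\la\wt\mu_t,\wt Fe_z\ra}{\la\wt\mu_t,e_z\ra}\qquad\text{for all }t>0,\ z\in\R .
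\end{equation}
We shall use the following cancellation rule twice. Let $\sigma\in\Cc'$, and let $g$ be continuous on $(0,\infty)$, bounded by $Ce^{Ct}$, and extended by $0$ to $(-\infty,0]$. Then
\begin{equation}\label{eq:cancel}
\sigma*g=0\ \text{ on }(0,\infty)\qquad\Longrightarrow\qquad\sigma=0\ \text{ or }\ g=0 .
\end{equation}
Indeed, the Laplace transforms of $\sigma$ and $g$ are holomorphic in a half-plane and their product vanishes.

\paragraph{\it First step: the rate, from $z\to+\infty$.}
For $\theta>0$ we have
\[
\f{Fe_z(\theta)}{e_z(\theta)}=\beta(\theta)\Big(2\int e^{-z(\theta-\theta')}\kappa(d\theta',\theta)-1\Big).
\]
The integral is continuous in $\theta$, and it decreases to $0$ as $z\to+\infty$ because $\kappa(\cdot,\theta)$ has no atom at $\theta$. By Dini's theorem, $Fe_z/e_z\to-\beta$ uniformly on $[t,\theta_b+t]$, which contains the support of $\mu_t$. On the other hand, the probability measures $e_z\mu_t/\la\mu_t,e_z\ra$ converge to the Dirac mass at $\max\Supp\mu_t=\theta_b+t$. So \eqref{eq:ratio} yields
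\begin{equation}\label{eq:B}
B(t):=\beta(\theta_b+t)=\wt\beta(\wt\theta_b+t)\qquad\text{for all }t>0.
\end{equation}
The function $B$ is positive, and it grows at most exponentially by \eqref{as:tau}--\eqref{as:poly}. We extend it by $0$ to $(-\infty,0]$.

\paragraph{\it Second step: the state $\mu$, from $z=0$.}
Let $\sigma$ be the image of $\mu$ under $\theta\mapsto\theta_b-\theta$, and let $\wt\sigma$ be the image of $\wt\mu$ under $\theta\mapsto\wt\theta_b-\theta$. Both belong to $\Cc'$. Since division is binary, $F1=\beta$. Since $\beta$ vanishes on $(0,\theta_b]$, we have $\la\mu_t,\beta\ra=\sigma*B(t)$ for $t>0$. Likewise $\la\wt\mu_t,\wt\beta\ra=\wt\sigma*B(t)$, with the same $B$ thanks to \eqref{eq:B}. Thus \eqref{eq:ratio} at $z=0$ says that $(\sigma-\wt\sigma)*B=0$. By \eqref{eq:cancel} we get $\sigma=\wt\sigma$, that is,
\[
\wt\mu=\mu*\delta_d\qquad\text{with }d:=\wt\theta_b-\theta_b .
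\]

\paragraph{\it Third step: the kernel.}
Identity \eqref{eq:ratio} now reads $\la\wt F^*\wt\mu_t,e_z\ra=e^{zd}\la F^*\mu_t,e_z\ra$ for all real $z$. Hence $\wt F^*\wt\mu_t=(F^*\mu_t)*\delta_d$ as measures on $\R$. Given a bounded continuous function $\chi$ on $\R$, set for $s>0$
\[
g(s):=F[\chi(\cdot-\theta_b)](\theta_b+s)=B(s)\Big(2\int\chi(\theta'-\theta_b)\,\kappa(d\theta',\theta_b+s)-\chi(s)\Big),
\]
and define $\wt g$ in the same way from the second model. Testing the equality of measures against $\chi(\cdot-\wt\theta_b)$, we find $\sigma*(g-\wt g)=0$ on $(0,\infty)$. So $g=\wt g$ by \eqref{eq:cancel}. As $B>0$ and $\chi$ is arbitrary,
\begin{equation}\label{eq:kernel}
\wt\kappa(\cdot,\theta+d)=\kappa(\cdot,\theta)*\delta_d\qquad\text{for all }\theta>\theta_b .
\end{equation}
In particular $\wt\Theta(\wt m)=\Theta(m)+d$, and we can define
\begin{equation}\label{eq:h}
h(x):=\wt X\big(\Theta(x)+d\big),\qquad x\geq m .
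\end{equation}
This is an increasing homeomorphism onto $[\wt m,\infty)$, with $h(b)=\wt b$ and $h'=\wt\tau(h)/\tau$ on $(m,\infty)$. The two other relations in \eqref{eq:conj} follow from \eqref{eq:B} and \eqref{eq:kernel}, since both rates are continuous and vanish below their thresholds. The models are conjugate.

\subsection{The converse, and the form of the conjugacy}

In this subsection we return to the variable $x$.

The interval $[m,\infty)$ is invariant under growth and fragmentation. Individuals of size less than $m$ do not break, and they enter this interval within a time $\Theta(m)$. Replacing $u_0$ by the solution after some periods, we may therefore restrict the supremum in \eqref{eq:Floquet} to data carried by $[m,\infty)$. A conjugacy maps such solutions bijectively to those of the other model, and it preserves the number of individuals. So conjugate models have the same Floquet exponents.

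It remains to prove that $h$ is linear in cases (i) and (ii). In both cases $m=0$.

\paragraph{\it Case (i).}
The first relation in \eqref{as:kappa}, written for $\wt\kappa$, becomes $2\int h(zy)\kappa_0(dz)=h(y)$ for $y>0$. So the positive continuous function $H(s):=e^{-s}h(e^s)$ satisfies
\[
H(s)=\int H(s+r)\,\pi(dr),
\]
where $\pi$ is the image of the probability measure $2z\kappa_0(dz)$ under $z\mapsto\log z$. The support of $\pi$ generates a dense subgroup of $\R$. Under this condition, Deny's theorem \cite{De} states that every nonnegative continuous solution is a mixture of the exponentials $e^{ps}$, $p\in\R$, for which $\int e^{pr}\pi(dr)=1$. Since $\pi$ is a probability measure on $(-\infty,0)$, only $p=0$ qualifies. Hence $H$ is constant.

\paragraph{\it Case (ii).}
Fix $y>b$. By the symmetry of both kernels, the two increasing continuous functions $x\mapsto h(x)$ and $x\mapsto h(y)-h(y-x)$ map $\kappa(\cdot,y)$ to the same measure. Comparing quantiles, we see that they agree $\kappa(\cdot,y)$-almost everywhere, hence on $[0,y]$:
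\[
h(x)+h(y-x)=h(y),\qquad0\leq x\leq y .
\]
Taking $x=0$ gives $h(0)=0$. Differentiating in $x$ gives $h'(x)=h'(x')$ whenever $x,x'>0$ and $x+x'>b$. So $h'$ is constant. This ends the proof of Theorem \ref{th:rigid}.\qed

\section{Lumpable models and the single record}\label{se:other}

Both remaining proofs use the fact that the dual eigenfunction cannot decay too fast.

\subsection{A lower bound for $\phi$}

\begin{lemma}\label{lm:lower}
For every constant $a>0$, there is $C>0$ such that $\phi\geq\exp\big(-C\log^2(2+X)\big)$.
\end{lemma}

\begin{proof}
Let $\omega(x)>0$ be the minimum of $\phi$ over the sizes in $[0,x]$. By \eqref{as:tau}, there is $\delta>0$ such that $X(\theta+\delta)\leq\f76X(\theta)$ whenever $X(\theta)\geq1$. By \eqref{as:kappa} and Markov's inequality, a fragment is at most $\f34$ of its parent with probability at least $\f13$. Hence, if $x:=X(\theta)\geq1$, we have $K\phi\geq\f13\omega(\f78x)$ on $[\theta,\theta+\delta]$. We integrate the equation $\phi'=(\lb+a\beta)\phi-2a\beta K\phi$ on this interval:
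\[
\phi(\theta)\geq\int_\theta^{\theta+\delta}e^{-\int_\theta^s(\lb+a\beta)}\,2a\beta(s)K\phi(s)\,ds\geq\f23e^{-\lb\delta}\Big(1-e^{-a\int_\theta^{\theta+\delta}\beta}\Big)\,\omega\big(\tfrac78x\big).
\]
By \eqref{as:poly}, the right hand side is at least $x^{-C}\omega(\f78x)$ for $x$ larger than some $x_0\geq2$. Since $\omega$ is nonincreasing, it follows that $\omega(x)\geq x^{-C}\omega(\f78x)$ for $x\geq\f87x_0$. We conclude by iterating this inequality $O(\log x)$ times.
\end{proof}

\subsection{Proof of Theorem \ref{th:lump}}

Here $\Theta(x)\sim Cx^{1-\nu}$, so polynomial growth in $X$ is the same as polynomial growth in $\theta$. Let $Y\neq\Cc$ be a stable subspace which contains a positive function $\psi_0$ of polynomial growth. Take $a=1$. By Lemmas \ref{lm:prop} and \ref{lm:relax}, $Y$ contains $\phi=\lim R_t\psi_0/\la\U,\psi_0\ra$. By the Hahn--Banach theorem, the annihilator $Y^\perp\subset\Cc'$ is not reduced to $0$.

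\paragraph{\it First step: Laplace transforms are meromorphic.}
This is the classical argument for mean-periodic functions \cite{Sc}. Let $\psi\in Y$ have polynomial growth, and set $\Lp\psi(z):=\int_0^\infty e^{-z\theta}\psi(\theta)\,d\theta$ for $\Re z>0$. For $\rho\in Y^\perp$ we have
\[
0=\int_0^\infty e^{-zt}\la\rho,T_t\psi\ra\,dt=\la\rho,e_z\ra\,\Lp\psi(z)-\int\Big(\int_0^\theta e^{z(\theta-s)}\psi(s)\,ds\Big)\rho(d\theta).
\]
The last term is entire, so $\Lp\psi$ extends to a meromorphic function on $\mathbb C$. Let $n+1\geq0$ be the least order of vanishing of $z\mapsto\la\rho,e_z\ra$ at $z=0$, among the nonzero $\rho\in Y^\perp$. Then
\begin{equation}\label{eq:pole}
\Lp\psi(z)=O(z^{-n-1})\quad\text{as }z\to0,\qquad\text{for every }\psi\in Y\text{ of polynomial growth.}
\end{equation}
Moreover every $\rho\in Y^\perp$ annihilates the polynomials of degree at most $n$. Therefore
\begin{equation}\label{eq:poly}
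\theta^j\in Y\qquad\text{for }0\leq j\leq n .
\end{equation}

\paragraph{\it Second step: $Y$ contains $1$ and $\beta$.}
By Lemma \ref{lm:lower}, the abscissa of convergence of $\Lp\phi$ is exactly $0$. By Landau's theorem, the Laplace transform of a nonnegative function is singular at its abscissa of convergence \cite[Chapter II, \S5]{Wi}. So \eqref{eq:pole} forces $n\geq0$. Hence $1\in Y$ and $\beta=F1\in Y$.

By \eqref{as:beta} we have $\int_0^\infty\beta\,d\theta=\infty$. Thus $\Lp\beta$ has a pole at $0$, of some order $p+1\geq1$. Differentiating $j$ times, we obtain constants $C_j>0$ such that
\begin{equation}\label{eq:Lbeta}
\Lp(\theta^j\beta)(z)\sim C_jz^{-p-1-j}\qquad\text{as }z\downarrow0 .
\end{equation}
Since $\beta\geq0$, Karamata's Tauberian theorem \cite[Chapter V, \S4]{Wi} turns the case $j=0$ into $\int_0^\theta\beta\sim C\theta^{p+1}$. In the size variable, this is
\begin{equation}\label{eq:Karamata}
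\int_0^x\f\beta\tau\sim Cx^{(p+1)(1-\nu)} .
\end{equation}

\paragraph{\it Third step: bound on $p$.}
Let $0\leq j\leq n$ be such that $r:=j(1-\nu)\neq1$. As $y\to\infty$, $\Theta(x)/\Theta(y)-(x/y)^{1-\nu}$ tends to $0$ uniformly in $x\in[0,y]$. Writing $y=X(\theta)$ and $\zeta=x/y$, and using $2\int\zeta\,\kappa(dx,y)=1$, we get
\[
F\theta^j=\beta\,\theta^j\Big(2\int(\zeta^r-\zeta)\,\kappa(dx,y)+o(1)\Big)\qquad\text{as }\theta\to\infty.
\]
On $(0,1)$, the function $\zeta^r-\zeta$ has the sign of $1-r$, and $|\zeta^r-\zeta|\geq\min(1,|r-1|)\,\zeta(1-\zeta)$. By \eqref{as:kappa}, $\int\zeta(1-\zeta)\,\kappa(dx,y)\geq\f12-c$. So, for large $\theta$, the function $F\theta^j$ has a constant sign and $|F\theta^j|\geq C\beta\theta^j$. By \eqref{eq:Lbeta},
\[
|\Lp(F\theta^j)(z)|\geq Cz^{-p-1-j}\qquad\text{for small }z>0 .
\]
But $F\theta^j\in Y$ by \eqref{eq:poly}, and \eqref{eq:pole} then implies $p+j\leq n$.

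If $n(1-\nu)\neq1$, we take $j=n$ and find $p=0$. If $n(1-\nu)=1$, then $n\geq1$, and $j=n-1$ gives $p\leq1$. Together with \eqref{eq:Karamata}, this proves the alternative in (i). If $\beta$ is of order $x^\gamma$, then $\gamma+1-\nu>0$ by \eqref{as:beta}, and \eqref{eq:Karamata} gives $\gamma=p(1-\nu)$. This completes the proof of (i).

\paragraph{\it Fourth step: proof of (ii).}
The space $Y^\perp$ is invariant under convolution by elements of $\Cc'$. It therefore contains a nonzero smooth density $\rho$ with compact support in $(0,\infty)$. The measures $\rho$ and $\rho*\delta_1$ are linearly independent. Replacing $\rho$ by a combination of the two, we may assume that $\la\rho,X\ra=0$. We also have $\la\rho,1\ra=0$, since $1\in Y$. In the size variable, $\rho$ has a bounded density supported in some interval $[x_1,x_2]\subset(0,\infty)$. Choose a nonzero continuous function $\eta$ with compact support in $(\max(b,x_2),\infty)$, and set
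\[
\wt\kappa(dx,y):=\kappa(dx,y)+\e\,\eta(y)\rho(dx).
\]
For small $\e>0$, this kernel has a positive density and satisfies \eqref{as:kappa} and \eqref{as:aper}. We have $\wt F=F$ on $Y$. As $Y$ is stable and contains $1$, formula \eqref{eq:Dyson} gives $\wt S_w1=S_w1$ for every word. Hence the two models have the same Floquet exponents. A conjugacy between them would satisfy $\tau\circ h=h'\tau$ and $h(b)=b$, so it would be the identity. This is impossible because $\wt\kappa\neq\kappa$.\qed

\begin{remark}
The second step also shows that $\Lp\beta$ must be meromorphic. This excludes many models with exceptional exponents. For instance, $\tau\equiv1$ and $\beta(x)=x+\sqrt x$ is not lumpable, whatever the kernel.
\end{remark}

\subsection{Proof of Theorem \ref{th:record}}

Let $(w_n)_{n\geq1}$ list the switching words whose phases have rational lengths, each word appearing infinitely often. Set
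\[
t_1:=0,\qquad L_n:=(n+t_n)^3,\qquad t_{n+1}:=t_n+L_n+|w_n| .
\]
The protocol $a_*$ equals $a_1$ on $[t_n,t_n+L_n)$, and it follows $w_n$ on $[t_n+L_n,t_{n+1})$. We use again the eigenelements associated with $a_1$.

\paragraph{\it First step: the state returns to $\U$ before each word.}
Let $\psi\in\Cc$ have polynomial growth. Take $k$ such that $\phi+|\psi|\leq CV_k$, and write $V:=V_{k+1}$. The measure $u(t)$ is carried by $\{\theta\leq C+t\}$, and $\log(2+X(\theta))\leq C(1+\theta)$ by \eqref{as:tau}. Lemma \ref{lm:lower} then gives
\[
Q(t):=\f{\la u(t),V\ra}{\la u(t),\phi\ra}\leq e^{C(1+t)^2}.
\]
By \eqref{eq:Lyap}, $Q(t_n+L_n/2)\leq e^{-\lb L_n/2}Q(t_n)+C$, which is bounded by the choice of $L_n$. We apply \eqref{eq:relax} on the second half of the interval $[t_n,t_n+L_n]$ and obtain
\begin{equation}\label{eq:return}
\f{\la u(t_n+L_n),\psi\ra}{\la u(t_n+L_n),\phi\ra}\ \underset{n\to\infty}{\longrightarrow}\ \la\U,\psi\ra .
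\end{equation}

\paragraph{\it Second step: conjugacy.}
Fix a word $w$ of the list. We use \eqref{eq:return} with $\psi=S_wX$ and with $\psi=X$. Along the indices $n$ such that $w_n=w$, we find
\[
\f{\la u(t_{n+1}),X\ra}{\la u(t_n+L_n),X\ra}\longrightarrow q(w):=\f{\la\U,S_wX\ra}{\la\U,X\ra}.
\]
The left hand side is read from the record of the mass, so $q(w)=\wt q(w)$. By Lemma \ref{lm:prop}, both sides are continuous in the lengths of the phases. The equality thus holds for all switching words, and then for all words by Lemma \ref{lm:extension}.

Let ${\sf r}_L$ be the constant word $(1,a_1)$ of length $L$. Lemma \ref{lm:relax} gives
\[
q({\sf r}_L)=e^{\lb L}\qquad\text{and}\qquad\lim_{L\to\infty}e^{-\lb L}q(w\,{\sf r}_L)=\Phi(w).
\]
Hence $\lb=\wt\lb$ and \eqref{eq:same} holds. By Sections \ref{ss:extension}--\ref{ss:ident}, the models are conjugate through the map \eqref{eq:h}.

\paragraph{\it Third step: the case $b=0$.}
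Then $m=b$, so $\wt b=\wt m\leq\wt b/2$ and $\wt b=0$. Thus $\mu=\wt\mu=\delta_0$ and $d=0$. We divide the equality $q({\sf f}_{s_n}{\sf g}_t)=\wt q({\sf f}_{s_n}{\sf g}_t)$ by $N(s_n)$, and we pass to the limit by \eqref{eq:mu} and \eqref{eq:C0}:
\[
\f{X(t)}{\la\U,X\ra}=C_0\,\f{\wt X(t)}{\la\wt\U,\wt X\ra}\qquad\text{for all }t\geq0 .
\]
Therefore $h=\wt X\circ X^{-1}$ is linear.\qed

\section{Conclusion, Perspectives}\label{se:concl}

Constant environments may reveal only two numbers about a growth-fragmentation model, whereas periodic environments reveal all of it unless it is lumpable. For asymptotically power law rates with sublinear growth, the exceptions are confined to an explicit list of exponents. This list contains the model with constant elongation and linear fragmentation rate. The fact that its bulk kinetics ignore the kernel is therefore not typical.

\medskip

Our results concern exact data, and we prove no stability estimate. The argument uses analytic continuation and deconvolution, so we expect the recovery of $\kappa$ to be severely ill-posed. It would be useful to know which features of the model can be estimated stably, and from which protocols.

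\medskip

We have also used protocols with arbitrarily long periods and arbitrarily many switches. The protocols with a single pulse per period form a family with two parameters, just as $\kappa$ depends on two variables. We do not know whether they suffice.

\medskip

Finally, our assumptions do not cover the whole class considered in \cite{DG}. We require continuous coefficients, at most linear growth, aperiodicity, kernels without atoms at the end points, and the integrability of $1/\tau$ at the origin. The last condition is harmless when $m>0$, since $\tau$ can then be modified below $m$. If it fails and $m=0$, the variable $\theta$ ranges over the whole line and Lemma \ref{lm:reset} no longer gives a compactly supported state. Rigidity is open in that case.

\appendix
\bigskip\bigskip
\noindent{\LARGE\bf Appendix}

\section{Propagators}

\begin{proof}[Proof of Lemma \ref{lm:prop}]
Let $\|\cdot\|_L$ be the supremum norm on $[0,L]$. Since fragments are smaller than their parent,
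\[
\|F\psi\|_L\leq3\|\beta\|_L\|\psi\|_L,\qquad\|T_t\psi\|_L\leq\|\psi\|_{L+t}.
\]
With $L':=L+\ell(0,T)$, the term of index $j$ in \eqref{eq:Dyson} is therefore bounded on $[0,L]$ by
\begin{equation}\label{eq:term}
\f1{j!}\Big(3\|\beta\|_{L'}\int_0^T|a|\Big)^j\|\psi\|_{L'} .
\end{equation}
So the series converges in $\Cc$ and defines a continuous operator. Splitting the simplices at the time $|w|$ gives $S_{ww'}=S_wS_{w'}$. The invariance of stable subspaces and the change of time in (i) can be read from the series.

\paragraph{\it Proof of (ii).}
If $(v_n,a_n)\to(v,a)$ in the weak-$*$ sense, then $\ell_n\to\ell$ uniformly and $a_n^{\otimes j}\to a^{\otimes j}$ in the weak-$*$ topology of $L^\infty((0,T)^j)$. The number $T_{l_0}FT_{l_1}\cdots FT_{l_j}\psi(\theta)$ is continuous in $(l_0,\dots,l_j)$. Hence each term of \eqref{eq:Dyson} converges, and \eqref{eq:term} allows us to sum. If $a$ is affine in $z$, each term is a polynomial in $z$, and the series converges locally uniformly.

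\paragraph{\it Proof of (iv).}
For every $\chi\in\Cc$, the series shows that $(S_\e\chi-T_\e\chi)/\e\to aF\chi$ in $\Cc$ as $\e\downarrow0$. If $\psi$ is $C^1$, we deduce that $(S_\e\psi-\psi)/\e\to A\psi$, and then that
\[
\f{S_\e-I}\e S_t\psi=S_t\f{S_\e-I}\e\psi\longrightarrow S_tA\psi .
\]
It follows that $(T_\e-I)S_t\psi/\e$ converges in $\Cc$ to $S_tA\psi-aFS_t\psi$. Both limits are continuous in $(t,\theta)$, and (iv) follows.

\paragraph{\it Positivity and proof of (iii).}
It suffices to treat a constant word $(v,a)$, whose propagator at time $t$ we denote by $S_t$. Set
\[
E_t\psi(\theta):=e^{-a\int_0^t\beta(\theta+vs)ds}\,\psi(\theta+vt).
\]
Integrating the loss term along characteristics, we obtain Duhamel's formula $S_t=E_t+\int_0^tE_s\,2a\beta K\,S_{t-s}\,ds$. Iterating it gives a second series for $S_t$, which converges for the same reason as the first one. For $a\geq0$ all its terms are positive operators, and $S_t\geq E_t$. For complex $a$, it shows that $|S_t\psi|\leq\widehat S_t|\psi|$, where $\widehat S_t$ is the positive semigroup built in the same way from
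\[
\widehat A:=v\,\p_\theta+\beta\,\big(2|a|K-\Re a\big).
\]
By \eqref{as:kappa} we have $KV_k\leq1+cX^k$. If $|a|\leq\varrho\Re a$, then \eqref{as:tau} gives
\[
\widehat AV_k\leq vk\tau X^{k-1}+(\Re a)\,\beta\,\big(2\varrho-(1-2\varrho c)X^k\big)\leq C_k(v+|a|)V_k ,
\]
because the last bracket is negative outside a compact set. As in the proof of (iv), $\p_t\widehat S_tV_k=\widehat S_t\widehat AV_k$. We conclude by Gr\"onwall's lemma.
\end{proof}

\section{Relaxation}

\begin{proof}[Proof of Lemma \ref{lm:relax}]
We apply the General Relative Entropy method of \cite{MMP} to the dual equation.

\paragraph{\it First step: eigenelements and Lyapunov bound.}
By Theorem A, $\phi$ is locally Lipschitz in $\theta$ on $[0,\infty)$. Its equation then shows that it is $C^1$, that $A\phi=\lb\phi$, and that $\phi'$ has polynomial growth. So $R_t\phi=\phi$ by Lemma \ref{lm:prop}\,(iv). Next,
\[
AV_k\leq k\tau X^{k-1}+a\beta\big(1-(1-2c)X^k\big),
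\]
and the right hand side is negative for large $\theta$ by \eqref{as:beta}. Since $\phi$ is positive and continuous, we get $AV_k\leq C\phi$. Thus $\p_tR_tV_k\leq-\lb R_tV_k+C\phi$, which gives \eqref{eq:Lyap} because $\lb>0$.

We also have
\begin{equation}\label{eq:weakU}
\la\U,(A-\lb)\chi\ra=0\qquad\text{if $\chi$ is $C^1$ in $\theta$, and $\chi$, $\chi'$ have polynomial growth.}
\end{equation}
Indeed, suppose first that $\chi$ has compact support. As a function of $x$ it belongs to $W^{1,1}$, since $1/\tau$ is locally integrable. We approximate it in $W^{1,1}$, hence uniformly, by functions of $C_c^\infty([0,\infty))$. We can pass to the limit in the weak form of \eqref{eq:eigen} because $\tau\U$ is bounded and $\beta\U$ is integrable. The general case follows by truncation, as all the moments of $\U$ are finite.

\paragraph{\it Second step: entropy dissipation.}
Let $\psi\in C_c^1([0,\infty))$ and $f(t,\cdot):=R_t\psi/\phi$. Since $|\psi|\leq C\phi$, the function $f$ is bounded. We have
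\[
\p_tR_t\psi=R_t(A-\lb)\psi,\qquad\p_\theta R_t\psi=\p_tR_t\psi+(\lb-aF)R_t\psi .
\]
By \eqref{eq:Lyap}, both derivatives have polynomial growth, uniformly in $t\geq0$. In particular $f$ is Lipschitz continuous on $[0,\infty)\times[0,L]$ for every $L$. A direct computation gives
\begin{gather}
\p_tf=\p_\theta f+\f{2a\beta}\phi\int\phi(\theta')\big(f(t,\theta')-f(t,\theta)\big)\,\kappa(d\theta',\theta),\label{eq:f}\\
(A-\lb)(\phi f^2)-\p_t(\phi f^2)=\Gamma[f]:=2a\beta\int\phi(\theta')\big(f(t,\theta')-f(t,\theta)\big)^2\kappa(d\theta',\theta).\nonumber
\end{gather}
The functions $\phi f^2$ and $\p_\theta(\phi f^2)=2f\p_\theta R_t\psi-f^2\phi'$ have polynomial growth. So \eqref{eq:weakU} applies to $\phi f$ and to $\phi f^2$, and yields
\begin{equation}\label{eq:GRE}
\la\U,\phi f(t)\ra=\la\U,\psi\ra,\qquad\int_0^\infty\la\U,\Gamma[f](t)\ra\,dt\leq\la\U,\phi f(0)^2\ra<\infty .
\end{equation}

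\paragraph{\it Third step: identification of the limit.}
Let $t_n\to\infty$. After extraction, $f(t_n+\cdot,\cdot)$ converges locally uniformly on $\R\times[0,\infty)$ to a bounded continuous function $f_\infty$. By \eqref{eq:GRE} and Fatou's lemma, $\int_\R\la\U,\Gamma[f_\infty]\ra\,dt=0$. The function $\Gamma[f_\infty]$ is continuous, and $\U$ has a positive density on $(\theta_b,\infty)$. Hence
\[
f_\infty(t,\theta')=f_\infty(t,\theta)\qquad\text{for all }t\in\R,\ \theta>\theta_b,\ \theta'\in\Supp\kappa(\cdot,\theta).
\]
The integral term of \eqref{eq:f} therefore disappears in the limit, so that $f_\infty(t,\theta)=f_0(t+\theta)$ for a continuous function $f_0$ on $\R$. The last display says that each $\theta-\theta'$ is a period of $f_0$. By \eqref{as:aper}, $f_0$ is constant, and by \eqref{eq:GRE} the constant is $\la\U,\psi\ra$. Thus $f(t,\cdot)\to\la\U,\psi\ra$ locally uniformly. Since $f$ is bounded and $\phi/V_{k+1}\to0$ at infinity, \eqref{eq:relax} holds for $\psi\in C_c^1$.

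Finally, any continuous $\psi$ with $|\psi|\leq CV_k$ is a limit of such functions for the norm $\sup|\cdot|/V_{k+1}$. By \eqref{eq:Lyap}, the operators $R_t$ are uniformly bounded for this norm. So \eqref{eq:relax} and the conservation of $\la\U,R_t\psi\ra$ extend to $\psi$.
\end{proof}

\end{document}
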